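# A short proof that extending a subset is PSPACE-complete in strongly connected automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlinkov, Ferens and Szykuła proved that it is PSPACE-complete to decide whether a set of states of a strongly connected automaton has a larger preimage under some word, and also whether it has the whole state set as a preimage. We prove both hardness results in half a page, by a reduction that adds only copies of initial states and one transition rule. A second short reduction shows that the first problem stays hard when the set omits just three states. When it omits at most two, the problem is in P. This settles the case that they left open.

## 1. Introduction

An *automaton* has a finite nonempty state set $Q$, a finite nonempty alphabet $\Sigma$, and a total deterministic transition function. We write $qw$ for the state reached from $q$ by the word $w$. For $S\subseteq Q$, put
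$$Sw=\{qw: q\in S\},\qquad Sw^{-1}=\{q\in Q: qw\in S\}.$$
The automaton is *strongly connected* if every state is reachable from every other, and *binary* if $|\Sigma|=2$.

A word $w$ *extends* $S$ if $|Sw^{-1}|>|S|$, and *totally extends* $S$ if $Sw^{-1}=Q$. In terms of the complement $T=Q\setminus S$, these conditions read $|Tw^{-1}|<|T|$ and $Tw^{-1}=\emptyset$. Given an automaton and a set $S$, the problems **Extension** and **Total Extension** ask whether such a word exists.

**Theorem 1** (Berlinkov, Ferens and Szykuła [1, Theorems 3 and 4]). *Extension and Total Extension are PSPACE-complete, even for strongly connected automata. This remains true for strongly connected binary automata.*

### Previous work

Without strong connectivity, the hardness of Total Extension is usually attributed to Rystsov [3]. Vorel [5] proved that the related problem of mapping a given subset to a single state is PSPACE-complete for strongly connected binary automata.

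The only proof of Theorem 1 that I know is the one in [1]. It reduces from DFA intersection and joins the given DFAs in a ring by a restart letter. It replaces one final state of each DFA by a long cycle, driven by a second new letter. It also adds a guard component, with its own cycle and a trap state, to force every extending word to use the restart letter. The soundness proof has five steps:

1. an induction showing that a preimage contains each cycle entirely or not at all;
2. a size estimate showing that an enlarged preimage contains every cycle;
3. a case analysis on the guard, excluding words without a restart;
4. an invariant showing that once a preimage misses a component, all further preimages miss one;
5. an argument that the cycle letter can be deleted from the word.

### What is new

We keep the ring and the use of many indistinguishable states. The new idea is to **copy the initial states, and let $S$ consist of the copies alone**. The copies behave as if a restart had just happened, so there is no need to force one. They can be entered only upon acceptance, so one letter can both test and restart.

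The guard, the cycles and the cycle letter all disappear, and with them steps 3 and 5. Steps 1 and 2 become the remark that $n+1$ states with the same transitions move together. Step 4 becomes a shift of indices. As in [1], a single instance serves both problems. We add more letters than [1] does, but the same binary encoding removes them.

The complete proof is in Section 2. It uses only two outside results, both also used in [1]:

- **Kozen [2].** Given complete DFAs over a common alphabet, it is PSPACE-complete to decide whether some word is accepted by all of them.
- **Savitch [4].** NPSPACE = PSPACE.

Sections 3 and 4 are not needed for Theorem 1. They prove the following new result.

**Theorem 2.** *Fix $k$, and restrict Extension to strongly connected automata and sets with $|Q\setminus S|\le k$. This problem is PSPACE-complete for $k\ge3$, even for binary automata. It is in P for $k\le2$.*

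In [1], the case $k=1$ is shown to be in P, and PSPACE-completeness for $k\ge 2$ is proved without strong connectivity. The strongly connected case with $k\ge2$ is left open there.

## 2. Proof of Theorem 1

Both problems are in PSPACE by Savitch's theorem: guess $w$ letter by letter, storing only the map $q\mapsto qw$.

### The reduction

Let $D_1,\dots,D_m$ be DFAs over $\Sigma$, with indices read modulo $m$. Let $D_i$ have state set $Q_i$, initial state $s_i$ and set of final states $F_i$. We may assume that the $Q_i$ are disjoint and that all of $Q_i$ is reachable from $s_i$. We may also assume that every $F_i$ is nonempty, since otherwise the answer is trivially no. Put $n=\sum_i|Q_i|$.

Take the disjoint union of the $D_i$. For each $i$, add new states $s_i^1,\dots,s_i^n$. Write $s_i^0=s_i$, and call these $n+1$ states the *twins* of $s_i$. Add new letters $c_0,\dots,c_n$, acting on $q\in Q_i$ by
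$$
q\,c_j=\begin{cases}s_{i+1}^{\,j}&\text{if } q\in F_i,\\[2pt] s_{i+1}&\text{if } q\notin F_i.\end{cases}\tag{1}
$$
Give every twin of $s_i$ the same outgoing transitions as $s_i$, on all letters. Let $S$ be the set of new states, so that exactly $n$ states lie outside $S$. The construction takes polynomial time.

**Strong connectivity.** The letter $c_0$ sends $Q_i$ and all twins of $s_i$ to $s_{i+1}$. Hence every state reaches every $s_i$. From $s_i$ we reach all of $Q_i$, including a final state, and from that state every twin of $s_{i+1}$.

**Completeness.** If every $D_i$ accepts $v$, then $c_0vc_1$ sends every state into $S$. So this word totally extends $S$, and in particular extends it.

**Soundness.** Let $w$ extend $S$. Then $w$ is nonempty and sends fewer than $n$ states outside $S$. It sends all $n+1$ twins of $s_i$ to the same state, so
$$s_iw\in S\quad\text{for every } i.$$
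Only new letters lead into $S$. We can therefore write $w=uvc_j$, where $v\in\Sigma^*$ and $u$ is either empty or ends with a new letter. Let $r$ be the number of occurrences of new letters in $u$.

Each new letter advances the index $i$ by one, and the old letters preserve it. So $u$ sends $s_{i-r}$ to a twin of $s_i$, and
$$s_i\,vc_j=s_{i-r}\,uvc_j\in S\quad\text{for every } i.$$
By (1), this forces $s_iv\in F_i$. Thus every $D_i$ accepts $v$.

Hence the DFAs accept a common word if and only if some word extends $S$, and if and only if some word totally extends $S$. By Kozen's theorem, both problems are PSPACE-hard for strongly connected automata. ∎

### Two letters

For the last sentence of Theorem 1 we use the encoding of [1, Theorem 4]. We include its proof.

**Lemma 3.** *Given a strongly connected automaton and a set $T$ of its states, one can construct in polynomial time a strongly connected binary automaton and a set $T'$ with $|T'|=|T|$, such that the preimages of $T'$ and those of $T$ have the same set of sizes.*

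*Proof.* Let the state set be $Q$ and the letters $x_0,\dots,x_{r-1}$. On $Q\times\mathbb Z_r$ define
$$(q,j)a=(qx_j,\,j),\qquad (q,j)b=(q,\,j+1),\qquad T'=T\times\{0\}.$$
Let $W$ be a word over $\{a,b\}$ with $\ell$ occurrences of $b$. Only the layer $Q\times\{-\ell\}$ is sent by $W$ into $Q\times\{0\}$. The sequence of layers visited does not depend on the first coordinate, so there is a word $w$ with $(q,-\ell)W=(qw,0)$ for all $q$. Thus $T'W^{-1}=Tw^{-1}\times\{-\ell\}$.

Every $w$ arises in this way, with $\ell\equiv0 \pmod r$: replace each letter $x_j$ by $b^jab^{r-j}$. These words connect any two states of $Q\times\{0\}$, and $b$ rotates the layers. So the new automaton is strongly connected. ∎

Applying Lemma 3 to the complement of $S$ preserves the answers to both problems. This completes the proof of Theorem 1.

## 3. Three omitted states suffice

We prove the hardness part of Theorem 2 by a reduction from Total Extension. Let $A$ be a strongly connected automaton with state set $Q$ and alphabet $\Sigma$. Let $S\subseteq Q$, and fix any $f\in Q$.

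Form an automaton $B$ by adding two states $e,z$, both fixed by $\Sigma$, and a test letter $\tau$. This letter sends $S\cup\{e\}$ to $f$ and every other state to $z$. This is the gadget of [1, Theorem 10]. It is not strongly connected, because $z$ is a sink.

Take two disjoint copies $B_0,B_1$ of $B$, and write $q_i$ for the copy of $q$ in $B_i$. Add two letters $d_0,d_1$, where
$$d_i\ \text{ sends all of } B_i \text{ to } z_{1-i},\ \text{ and all of } B_{1-i}\text{ to } e_i .$$
Put $T=\{e_0,z_0,z_1\}$. The point is that a letter which empties one sink also sends an entire copy into a sink. (Vorel [5] also removes sinks by doubling, with a different mechanism.)

The automaton is strongly connected. Indeed, every state of $B_i$ reaches $e_{1-i}$ and $z_{1-i}$ in one step, and hence $e_i$ and $z_i$ in two. From each $e_j$ we reach $f_j$, and then the whole copy of $Q$ in $B_j$.

**Proposition 4.** *Some word $w$ satisfies $|Tw^{-1}|<3$ if and only if some word totally extends $S$ in $A$.*

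*Proof.* If $v\in\Sigma^*$ and $Qv\subseteq S$, then $T(v\tau)^{-1}=\{z_0,z_1\}$.

Suppose that no word totally extends $S$ in $A$. We show that every word $w$ sends at least three states into $T$.

- If $w\in\Sigma^*$, then $w$ fixes the three states of $T$.
- If $w$ contains $\tau$ but neither $d_0$ nor $d_1$, write $w=v\tau u$ with $v\in\Sigma^*$. Some $q\in Q$ has $qv\notin S$. Then $w$ sends $q_0$, $z_0$ and $z_1$ into $T$.
- Otherwise write $w=ud_iv$, where $v$ contains neither $d_0$ nor $d_1$. Each letter either preserves or exchanges the two copies, so $u$ sends one entire copy into $B_i$. Then $w$ sends all $|Q|+2\ge3$ states of that copy to $z_{1-i}$. ∎

So the complement of $T$ can be extended exactly when $S$ can be totally extended. Lemma 3 makes the automaton binary and keeps $|T|=3$. Together with Theorem 1, this proves Theorem 2 for $k\ge3$.

**Remark.** Proposition 4 also yields a proof of Theorem 1 with no twins at all, because Total Extension alone needs none. In Section 2, keep only the original states and the letters $\Sigma\cup\{c_0\}$, and take $S=\bigcup_iF_i$. This automaton is strongly connected. If every $D_i$ accepts $v$, then $c_0v$ totally extends $S$. Conversely, suppose that $uv$ totally extends $S$, where $v$ is its longest suffix in $\Sigma^*$. Every $s_i$ lies in the image of $u$, so every $D_i$ accepts $v$.

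## 4. At most two omitted states

It remains to prove Theorem 2 for $k\le2$. The argument adapts ideas from [1, Theorems 11 and 12], and we prove everything that we use. Let the automaton be strongly connected with $N$ states, and let $T=Q\setminus S$. If $T$ is empty the answer is no, so assume $|T|\in\{1,2\}$.

Call two distinct states *mergeable* if some word sends them to the same state. Call a state *solitary* if it is mergeable with no other. Both properties are decided by breadth-first search in the pair automaton on $Q\times Q$. By repeatedly merging two states of the current image, we find in polynomial time a word $u$ such that $I=Qu$ contains no mergeable pair.

The classes $[t]=\{p:pu=tu\}$ partition $Q$ into $|I|$ parts. For every word $w$, the set $Iw$ has $|I|$ elements and no mergeable pair. It therefore meets each class exactly once, and so
$$t\notin Iw\iff xw\in[t]\setminus\{t\}\ \text{ for some } x\in I.\tag{2}$$

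**Lemma 5.** *Some word extends $S$ if and only if there is a word $w$ satisfying one of the following:*

- *(a) $Iw\cap T=\emptyset$;*
- *(b) $T=\{t,t'\}$ with $t\ne t'$, where $t'\notin Iw$ and $t=qw$ for some solitary state $q$.*

*Proof.* In case (a), $T(uw)^{-1}=\emptyset$.

In case (b), $[q]=\{q\}$, so $q\in I$. The word $u$ maps $I$ injectively into itself. Hence $qu^h=q$ for some $h\ge1$, and $Qu^h=I$. The word $u^hw$ sends no state to $t'$. It sends $q$ to $t$, and it sends no other state there because $q$ is solitary. So the preimage of $T$ has size $1<|T|$.

Conversely, let $|Tw^{-1}|<|T|$. If $T$ has an empty preimage under some word, that word satisfies (a). Assume that there is no such word. Then $|T|=2$ and $Tw^{-1}=\{q\}$ for some $q$. Put $t=qw$. The other state $t'$ of $T$ is not in $Qw$, so (b) holds provided that $q$ is solitary.

Suppose that $q$ is mergeable with some $p\ne q$. By strong connectivity there is a word $v$ with $pv=qv=p$. The chain $Q\supseteq Qv\supseteq Qv^2\supseteq\cdots$ stabilizes at $J=Qv^N$, so $v$ permutes $J$. Since $p\in J$ and $pv=qv$, we have $q\notin J$. Hence $T(v^Nw)^{-1}=\emptyset$, contrary to our assumption. ∎

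Write $T=\{t,t'\}$, with $t=t'$ if $|T|=1$, and let $P$ be the set of solitary states. By (2), the conditions of Lemma 5 ask for the following paths in the pair automaton:

- for (a), a path from $I\times I$ to $([t]\setminus\{t\})\times([t']\setminus\{t'\})$;
- for (b), a path from $P\times I$ to $\{t\}\times([t']\setminus\{t'\})$, for one of the two orderings of a two-element set $T$.

Both are decided in polynomial time. This completes the proof of Theorem 2.
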